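\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Qq}{\mathbb Q}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\inte}{int}

\title{\bf Umbilical convex hypersurfaces\\ and functions with isotropic sections}
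\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a convex body in $\R^n$, $n\ge3$, whose principal radii of curvature have a common value $r(u)$ for almost every $u$ in a connected open set $U\subseteq\Sn$. Purnaras and Saroglou proved that the corresponding part of the boundary is spherical if the area measure $S_1(K,\cdot)$ is absolutely continuous on $U$, and asked about the other orders. We settle every order. For $j\le n-2$, it suffices that $S_j(K,\cdot)$ be absolutely continuous and non-zero on $U$. For $j=n-1$ this fails, and there is an exact threshold. If in addition $r^{-p}$ and $r^{n-1+q}$ are locally integrable and $pq\ge n-2$, the surface is spherical. If $pq<n-2$, counterexamples are dense in the space of convex bodies. We also extend the local theorem on functions with isotropic sections to integrable functions, with a converse and a stability estimate.
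\end{abstract}

\section{Introduction}

Throughout, $n\ge 3$ and $d=n-1$. We write $\cH^k$ for Hausdorff measure and $\sigma$ for the restriction of $\cH^{n-1}$ to $\Sn$. On the sphere, ``almost everywhere'' and ``absolutely continuous'' refer to $\sigma$. The cosine and Funk transforms of $g\in L^1(\Sn)$ are
$$\cC g(u)=\int_{\Sn}|\langle x,u\rangle|g(x)\,d\sigma(x),\qquad \cR g(u)=\int_{\Sn\cap u^\perp}g\,d\cH^{n-2}.$$
The section $g|_{\Sn\cap u^\perp}$ is \emph{isotropic} if the traceless operator
$$\Theta_g(u)=\int_{\Sn\cap u^\perp}x\otimes x\,g(x)\,d\cH^{n-2}(x)-\frac{\cR g(u)}{n-1}I$$
on $u^\perp$ vanishes.

For a convex body $K\subset\R^n$, let $h_K$ be its support function and $S_j(K,\cdot)$ its area measure of order $j$. Let $\tau(K,U)$ be the set of boundary points having an outer normal in $U\subseteq\Sn$. We call $K$ \emph{umbilical on $U$} if its principal radii of curvature are all equal at almost every $u\in U$, and we denote their common value by $r(u)$. A function $h$ is \emph{round on $U$} if $h=\rho+\langle a,\cdot\rangle$ on $U$ for some $\rho>0$ and $a\in\R^n$. If $U$ is open and $h_K$ is round on $U$, then $\tau(K,U)=a+\rho U$ is a piece of a sphere.

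Myroshnychenko, Ryabogin and Saroglou \cite{MRS} showed that an even bounded function, almost all of whose sections are isotropic, is almost everywhere constant. Purnaras and Saroglou \cite{PS} obtained a local version and derived it from a theorem on convex hypersurfaces. In both statements below, $U\subseteq\Sn$ is open and connected.

\begin{oldtheorem}[\cite{PS}]\label{A}
If $g$ is even, bounded and measurable and $\Theta_g=0$ almost everywhere in $U$, then $\cC g=c+\langle a,\cdot\rangle$ on $U$ and $\cR g$ is almost everywhere constant there.
\end{oldtheorem}

\begin{oldtheorem}[\cite{PS}]\label{B}
If $K$ is umbilical on $U$ and $S_1(K,\cdot)$ is absolutely continuous on $U$, then $\tau(K,U)$ lies in a sphere.
\end{oldtheorem}

Some regularity is necessary, as the sum of a ball and a polytope shows. Non-spherical convex $C^1$ surfaces that are umbilical at almost every point go back to Busemann and Feller \cite{BF}. On the positive side, the classical theorem on umbilical hypersurfaces was extended to class $C^{1,1}$ by De Rosa, Kolasi\'nski and Santilli \cite{DKS}, and to $W^{2,1}$ graphs with Lusin's property (N) by Santilli and Valentini \cite{SV}. These results assume that certain second derivatives have no singular part. So does Theorem \ref{B}, whose hypothesis means $h_K\in W^{2,1}_{\rm loc}$. For $j\geq2$, absolute continuity of $S_j(K,\cdot)$ does allow $D^2h_K$ to have a singular part, and the following was left open in \cite{PS}.

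\begin{problem}\label{prob}
Does Theorem \ref{B} remain true with $S_j(K,\cdot)$, $2\le j\le n-1$, in place of $S_1(K,\cdot)$?
\end{problem}

One degenerate case has to be set aside.

\begin{example}
Let $K$ be a polytope and $U$ a small cap centered in the relative interior of the normal cone of an edge. Then $r=0$ almost everywhere and $S_j(K,U)=0$ for $j\ge2$, while $\tau(K,U)$ is the edge.
\end{example}

Below the top order, the vanishing of $S_j(K,U)$ is the only obstruction.

\begin{theorem}\label{T1}
Let $1\le j\le n-2$ and let $K$ be umbilical on a connected open set $U$. If $S_j(K,\cdot)$ is absolutely continuous on $U$ and $S_j(K,U)>0$, then $h_K$ is round on $U$.
\end{theorem}

For $U=\Sn$ the positivity is automatic, and $K$ is a ball. For the surface area measure the answer depends on the integrability of $r$ and $1/r$. The next two theorems determine this dependence for all pairs of exponents.

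\begin{theorem}\label{T2}
Let $K$ be umbilical on a connected open set $U$. Assume that $S_{n-1}(K,\cdot)$ is absolutely continuous on $U$ and $S_{n-1}(K,U)>0$. Then $h_K$ is round on $U$ in each of the following cases.
\begin{enumerate}[i)]
\item $r^{-p}+r^{n-1+q}\in L^1_{\rm loc}(U)$ for some $p,q>0$ with $pq\ge n-2$.
\item $r\in L^\infty_{\rm loc}(U)$ or $1/r\in L^\infty_{\rm loc}(U)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T3}
Let $p,q>0$ and $pq<n-2$. Every convex body is a Hausdorff limit of convex bodies $K$ with the following properties.
\begin{enumerate}[i)]
\item $K$ is strictly convex and has $C^1$ boundary.
\item There is an open set $W\subseteq\Sn$ such that $h_K$ is round near each point of $W$, and
$$\sigma(\Sn\setminus W)=S_{n-1}(K,\Sn\setminus W)=0.$$
In particular, $K$ is umbilical on $\Sn$ and $S_{n-1}(K,\cdot)$ is absolutely continuous, with density $r^{n-1}>0$ almost everywhere.
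\item $r^{-p}+r^{n-1+q}\in L^1(\Sn)$.
\end{enumerate}
\end{theorem}

Given a non-empty connected open set $U$, approximate a body whose support function is not of the form $c+\langle a,\cdot\rangle$ on $U$. This yields bodies as in Theorem \ref{T3} for which $h_K$ is not round on $U$, and hence, by (i), $\tau(K,U)$ lies in no sphere. So Problem \ref{prob} has a negative answer for $j=n-1$, even if the density belongs to a prescribed $L^s$, $s<\infty$. These bodies are also umbilical at almost every boundary point, and their Gauss map is a homeomorphism preserving null sets in both directions.

Finally, we strengthen Theorem \ref{A}.

\begin{theorem}\label{T4}
Let $g\in L^1(\Sn)$ and let $U$ be open and connected.
\begin{enumerate}[i)]
\item Almost all sections $g|_{\Sn\cap u^\perp}$, $u\in U$, are isotropic if and only if $\cC g=c+\langle a,\cdot\rangle$ on $U$ for some $c,a$. In that case $\cR g=(n-1)c/2$ almost everywhere in $U$.
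\item If $U$ is a cap or the whole sphere and $1<s<\infty$, then
$$\inf_{c\in\R}\|\cR g-c\|_{L^s(U)}\le C(n,s,U)\,\|\Theta_g\|_{L^s(U)}.$$
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{T1} is a weak form of the classical fact that Newton tensors are divergence free \cite{Re}. Theorem \ref{T2} rests on a $W^{2,1}$ criterion for convex functions, Proposition \ref{reg}, which does not involve umbilicity. Its proof uses a covering modeled on the Macbeath regions of \cite{BL}; a correspondence between such coverings of a body and of its polar appears in \cite{AAFM}. Theorem \ref{T3} is proved by convex integration \cite{MS}, with laminates of the staircase type introduced by Faraco \cite{Fa}. Such laminates were used to construct convex functions with degenerate Hessians in \cite{FMO,LM,Ol}, and our iteration follows the pattern of \cite{KMSX}.

Section 2 collects background material. Theorems \ref{T1} and \ref{T2} are proved in Section 3, Theorem \ref{T3} in Section 4, and Theorem \ref{T4} in Section 5.

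\section{Preliminaries and notation}

Our reference for convex bodies is \cite{Sc}. We write $B$ for the closed unit ball of $\R^d$, $B_2^n$ for that of $\R^n$, and $|\cdot|$ for Lebesgue measure. A function $h$ on $\Sn$ is identified with its $1$-homogeneous extension, and $\Hess h(u)$ is the restriction of $D^2h(u)$ to $u^\perp$. Its trace is $\mathcal Lh:=\Delta_Sh+(n-1)h$. The principal radii of $K$ are the eigenvalues of $\Hess h_K$.

A convex function is twice differentiable almost everywhere. Its distributional Hessian is a measure with values in the positive semidefinite matrices, and the pointwise Hessian is the density of the absolutely continuous part. This measure is absolutely continuous as soon as its trace is. Since $\mathcal Lh_K=(n-1)S_1(K,\cdot)$ as distributions \cite{Be}, $S_1(K,\cdot)$ is absolutely continuous on an open set $U$ exactly when $h_K\in W^{2,1}_{\rm loc}(U)$.

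The mixed area measure $S(K_1,\dots,K_d,\cdot)$ of compact convex sets is non-negative, symmetric, Minkowski linear in each argument and weakly continuous. By definition $S_j(K,\cdot)=S(K[j],B_2^n[d-j],\cdot)$, and $S_d(K,\omega)=\cH^d(\tau(K,\omega))$. We need three further facts.
\begin{enumerate}[(M1)]
\item $\int_{\Sn}u\,dS(K_1,\dots,K_d,u)=0$.
\item On an open set $V$, the measure $S(K_1,\dots,K_d,\cdot)$ depends only on the restrictions $h_{K_i}|_V$.
\item The density of its absolutely continuous part is the mixed discriminant of the operators $\Hess h_{K_i}$, $i=1,\dots,d$.
\end{enumerate}
For $K_1=\dots=K_d$ see \cite{Sc,CH}. The general case follows by polarization.

We often work near a direction $u_0$, which we rotate to $-e_n$. Put
$$\omega(x)=\sqrt{1+|x|^2},\qquad\theta(x)=\frac{(x,-1)}{\omega(x)},\qquad\phi(x)=h(x,-1),\qquad x\in\R^d.$$
Both $D^2h$ and $D^2|\cdot|$ annihilate the radial direction. Hence
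\begin{equation}\label{chart}
\Hess h(\theta(x))\ \text{ and }\ (D^2\omega(x))^{-1}D^2\phi(x)\ \text{ have the same eigenvalues.}
\end{equation}
Roundness of $h$ means that $\phi-\rho\omega$ is affine for some $\rho>0$.

Now let $h=h_K$ and let $\psi$ be the Legendre transform of $\phi$. The domain of $\psi$ is the projection of $K$ to $\R^d$, and its graph is the lower boundary of $K$. The subdifferential $\partial\phi(x)$ is the projection of the support set of $K$ in the direction $\theta(x)$. So if $S_d(K,\cdot)$ is absolutely continuous on $\theta(\Omega)$, $\Omega$ open, then
\begin{equation}\label{N}
|\partial\phi(Z)|=0\quad\text{for every null set }Z\subset\Omega.
\end{equation}
Under \eqref{N}, the measure $Z\mapsto|\partial\phi(Z)|$ has density $\det D^2\phi$ on $\Omega$. Almost every $y\in\partial\phi(\Omega)$ then equals $\nabla\phi(x)$ for some $x\in\Omega$ with $D^2\phi(x)$ invertible, and $D^2\psi(y)=D^2\phi(x)^{-1}$; see \cite{Mc}. Writing $\lambda_\phi,\lambda_\psi$ for the least eigenvalues of the pointwise Hessians, we obtain
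\begin{equation}\label{cov}
\int_{\partial\phi(\Omega)}\lambda_\psi^{-q}\,dy=\int_\Omega\|D^2\phi\|^q\det D^2\phi\,dx.
\end{equation}

We call a direction $u$ \emph{simple} if the support set of $K$ in the direction $u$ is a single point, at which $u$ is the only outer unit normal. For $u=\theta(x)$ this means $\partial\phi(x)=\{y\}$ and $\partial\psi(y)=\{x\}$ for some $y$, which is then interior to $\dom\psi$. If $\Hess h_K(u)$ exists and is positive definite, then $u$ is simple.

The following is the contracted Codazzi equation in distributional form.

\begin{lemma}\label{cod}
Let $h\in W^{2,1}_{\rm loc}(U)$ and write $\Hess h=wI+\Theta$ with $\Theta$ traceless. Extend $w$ and $\Theta$ $0$-homogeneously to the cone over $U$, with $\Theta(z)z=0$. Then $(n-2)\nabla w=\dv\Theta$ as distributions. If $U$ is connected and $\Theta=0$, then $w$ is a constant $c$ and $h=c+\langle a,\cdot\rangle$ on $U$.
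\end{lemma}

\begin{proof}
We have $D^2h=wD^2|z|+|z|^{-1}\Theta$ and $\Delta h=w\Delta|z|=(n-1)w/|z|$. Since $\langle z,\nabla w\rangle=0$ and $\Theta z=0$, the identity $\dv D^2h=\nabla\Delta h$ reads
$$|z|^{-1}\nabla w+w\nabla\Delta|z|+|z|^{-1}\dv\Theta=(n-1)|z|^{-1}\nabla w+w\nabla\Delta|z|.$$
This is the first claim. If $\Theta=0$, then $w=c$ and $D^2(h-c|z|)=0$.
\end{proof}

In particular, Lemma \ref{cod} gives Theorem \ref{B}.

\section{Convex umbilical hypersurfaces}

\subsection{Intermediate orders}

\begin{lemma}\label{low}
Let $1\le j\le d$. If $S_j(K,\cdot)$ is absolutely continuous on a cap $V$, and all principal radii are at least $\rho>0$ almost everywhere in $V$, then $S_1(K,\cdot)$ is absolutely continuous on $V$.
\end{lemma}

\begin{proof}
We may take $V$ smaller than a hemisphere. On the convex cone over $V$, the function $f=h_K-\rho|\cdot|$ has non-negative distributional Hessian, so it is convex. It is also Lipschitz and $1$-homogeneous. The closed convex hull $K'$ of its subgradients is therefore compact, and $h_{K'}=f$ on $V$. By (M2) and linearity, on $V$ we have
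$$S_j(K,\cdot)=S_j(K'+\rho B_2^n,\cdot)\ge j\rho^{j-1}S_1(K',\cdot).$$
Thus $S_1(K,\cdot)=S_1(K',\cdot)+\rho\sigma$ is absolutely continuous on $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\varphi\in C_c^\infty(U)$. For small $t>0$, the functions $1\pm t\varphi$ are support functions of convex bodies $L_\pm$ with $L_++L_-=2B_2^n$. Since $j\le d-1$, we may define
$$\mu_\pm=S(K[j],L_\pm,B_2^n[d-j-1],\cdot).$$
These measures are non-negative and their sum is $2S_j(K,\cdot)$. Hence both are absolutely continuous on $U$. By (M3), their densities there are $r^j(1\pm\frac td\mathcal L\varphi)$. By (M2), they agree outside the support of $\varphi$. Subtracting the two instances of (M1) gives
$$\int_U\ell\,r^j\,\mathcal L\varphi\,d\sigma=0$$
for every linear function $\ell$.

Put $w=r^j\in L^1(U)$. We have shown that $\mathcal L(\ell w)=0$ in $U$ as distributions. By elliptic regularity every $\ell w$ is smooth, and therefore so is $w$. As $\mathcal L\ell=0$, the equation becomes
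$$\ell\Delta_Sw+2\langle\nabla_S\ell,\nabla_Sw\rangle=0.$$
At $u\in U$, take $\ell=\langle\nabla_Sw(u),\cdot\rangle$. Then $\ell(u)=0$, and we find $|\nabla_Sw(u)|^2=0$. So $r$ equals a constant $\rho$ almost everywhere in $U$, and $\rho>0$ because $S_j(K,U)=\rho^j\sigma(U)$. Lemmas \ref{low} and \ref{cod} finish the proof.
\end{proof}

\subsection{Regularity}

Here $\phi$ and $\psi$ are associated with an arbitrary convex body, as in Section 2.

\begin{proposition}\label{reg}
Assume that $\partial\phi(x_0)=\{y_0\}$ and $\partial\psi(y_0)=\{x_0\}$, and that \eqref{N} holds near $x_0$. Let $p,q>0$ with $pq\ge d-1$. If $\lambda_\phi^{-p}$ is integrable near $x_0$ and $\lambda_\psi^{-q}$ is integrable near $y_0$, then $\phi$ is of class $W^{2,1}$ near $x_0$.
\end{proposition}

\begin{proof}
Decreasing $p$, we may assume $pq=d-1$. Constants $C$ depend only on $d,p,q$. Set
$$G(x,y)=\phi(x)+\psi(y)-\langle x,y\rangle.$$
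This function is non-negative, lower semicontinuous and convex in each variable, and it vanishes exactly when $y\in\partial\phi(x)$. For $y,y'\in\dom\psi$,
\begin{equation}\label{four}
G(x+z,y')=G(x,y')+G(x+z,y)-G(x,y)-\langle z,y'-y\rangle.
\end{equation}

\emph{Step 1: dual ellipsoids.} Fix $t>0$. The set $Q_t(x)=\{y:G(x,y)\le t\}$ is a convex body. By John's theorem, there are $c_x\in\R^d$ and a positive definite matrix $T_x$ with
$$c_x+T_xB\subseteq Q_t(x)\subseteq c_x+dT_xB.$$
Put $E_x=\frac t{2d}T_x^{-1}B$ and choose $y_x\in\partial\phi(x)$. Since $G(x,y_x)=0$, convexity gives
\begin{equation}\label{dil}
Q_{kt}(x)-y_x\subseteq k(Q_t(x)-y_x),\qquad k\ge1.
\end{equation}
For $z\in E_x$ and $y\in Q_t(x)$ we have $|\langle z,y-y_x\rangle|\le t$. By \eqref{dil}, it follows that
\begin{equation}\label{pair}
|\langle z,y-y_x\rangle|\le\max\{t,G(x,y)\},\qquad z\in E_x,\ y\in\R^d.
\end{equation}
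Since $\phi$ is the Legendre transform of $\psi$, this yields
\begin{equation}\label{osc}
0\le G(x+z,y_x)=\sup_y\big(\langle z,y-y_x\rangle-G(x,y)\big)\le t,\qquad z\in E_x.
\end{equation}
Let $x'\in x+\frac12E_x$. From \eqref{four} with $y=y_x$, together with \eqref{pair} and \eqref{osc}, we get
\begin{equation}\label{eng}
Q_t(x)\subseteq Q_{3t}(x'),\qquad Q_t(x')\subseteq Q_{3t}(x).
\end{equation}
By \eqref{dil}, each of $T_xB$ and $T_{x'}B$ is contained in $3d$ times the other. Passing to polars,
\begin{equation}\label{comp}
E_{x'}\subseteq3dE_x,\qquad E_x\subseteq3dE_{x'}.
\end{equation}

\emph{Step 2: a covering.} Let $Z\subset\R^d$ be compact and put $\varepsilon=1/(20d^2)$. Choose a maximal family of points $x_i\in Z$ for which the ellipsoids $x_i+\varepsilon E_i$ are disjoint; the index $i$ stands for $x_i$. The family is finite, because $\dom\psi$ is bounded and so all $E_x$ contain a fixed ball.

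If $x\in Z$, then $x+\varepsilon E_x$ meets some $x_i+\varepsilon E_i$. Applying \eqref{comp} twice at a common point gives $E_x\subseteq9d^2E_i$, so $x\in x_i+\varepsilon(1+9d^2)E_i$. Thus
\begin{equation}\label{cover}
Z\subseteq\bigcup_i\big(x_i+\tfrac12E_i\big).
\end{equation}

We claim that the ellipsoids $P_i=c_i+\frac12T_iB$ have bounded overlap. Fix $y$ and let $\Sigma=\{x:G(x,y)\le3t\}$. Suppose that $y\in P_i$. By \eqref{eng}, $x_i+\frac12E_i\subseteq\Sigma$. If $x_i+z\in\Sigma$ and $v\in\frac12T_iB$, then $y+v\in Q_t(x_i)$, and \eqref{four} gives
$$0\le G(x_i+z,y+v)\le4t-\langle z,v\rangle.$$
So $|T_iz|\le8t$, which shows $\Sigma\subseteq x_i+16dE_i$. The disjoint sets $x_i+\varepsilon E_i$ with $y\in P_i$ therefore lie in $\Sigma$, and each has measure at least $(\varepsilon/16d)^d|\Sigma|$. There are at most $(16d/\varepsilon)^d$ of them.

\emph{Step 3: the estimate on one pair of ellipsoids.} Let $f$ be convex with $0\le f\le t$ on an ellipsoid $c+E$, and let $e$ be the direction of a semi-axis of length $\ell$. Integrating by parts against a rescaled cutoff function gives
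\begin{equation}\label{cut}
\partial_{ee}f\big(c+\tfrac12E\big)\le Ct\ell^{-2}|E|,
\end{equation}
where $\partial_{ee}f$ is regarded as a measure.

Let $\ell_1\le\dots\le\ell_d$ be the eigenvalues of $T_i$, and put $\alpha=\ell_1^2/t$ and $\beta=\ell_d^2/t$. The semi-axes of $E_i$ are $t/(2d\ell_k)$, so $|P_i|\ge\alpha^{d-1}\beta|E_i|$. Apply \eqref{cut} to $G(\cdot,y_i)$ on $x_i+E_i$, using \eqref{osc}, and to $G(x_i,\cdot)$ on $c_i+T_iB$. This gives
$$\Delta\phi\big(x_i+\tfrac12E_i\big)\le C\beta|E_i|,\qquad\int_{x_i+\varepsilon E_i}\lambda_\phi\le C\alpha|E_i|,\qquad\int_{P_i}\lambda_\psi\le\frac C\beta|P_i|.$$
By Jensen's inequality,
$$\alpha^{-p}|E_i|\le C\int_{x_i+\varepsilon E_i}\lambda_\phi^{-p},\qquad\alpha^{d-1}\beta^{1+q}|E_i|\le C\int_{P_i}\lambda_\psi^{-q}.$$
The relation between the exponents enters only here. If $\beta>\alpha^{-p}$, then $\alpha^{d-1}\beta^q>\alpha^{d-1-pq}=1$. So in all cases $\beta\le\alpha^{-p}+\alpha^{d-1}\beta^{1+q}$, and hence
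$$\Delta\phi\big(x_i+\tfrac12E_i\big)\le C\int_{x_i+\varepsilon E_i}\lambda_\phi^{-p}+C\int_{P_i}\lambda_\psi^{-q}.$$
We sum over $i$, using \eqref{cover}, the disjointness and the bounded overlap, and obtain
\begin{equation}\label{sum}
\Delta\phi(Z)\le C\int_{X_t}\lambda_\phi^{-p}+C\int_{Y_t}\lambda_\psi^{-q},
\end{equation}
where
$$Y_t=\bigcup_{x\in Z}Q_t(x),\qquad X_t=\{x:G(x,y)\le3t\text{ for some }y\in Y_t\}.$$

\emph{Step 4: the limit $t\to0$.} Choose open neighborhoods $\mathcal X$ of $x_0$ and $\mathcal Y\subseteq\inte\dom\psi$ of $y_0$ on which the hypotheses hold. Subdifferentials are upper semicontinuous. So if $Z$ lies in a small enough fixed neighborhood of $x_0$, then
$$Y_0:=\partial\phi(Z)\subset\mathcal Y,\qquad X_0:=\partial\psi(Y_0)\subset\mathcal X.$$
As $t\downarrow0$, the compact sets $Y_t$ decrease to $Y_0$, so they eventually lie in $\mathcal Y$. From then on the sets $X_t$ are compact too. They decrease to $X_0$, so they eventually lie in $\mathcal X$. By dominated convergence, \eqref{sum} holds with $t=0$.

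Now let $|Z|=0$. Then $|Y_0|=0$ by \eqref{N}. Each point of $X_0\setminus Z$ is an endpoint of a non-degenerate segment on which $\phi$ is affine. Thus $\lambda_\phi=0$ almost everywhere in $X_0$, and the integrability of $\lambda_\phi^{-p}$ forces $|X_0|=0$. Therefore $\Delta\phi(Z)=0$. By inner regularity, $\Delta\phi$ is absolutely continuous near $x_0$, and so is $D^2\phi$.
\end{proof}

\subsection{Continuation}

Proposition \ref{reg} applies only at simple directions. The next lemma shows that these are enough.

\begin{lemma}\label{cont}
Let $K$ be umbilical on a connected open set $U$. Let $S_d(K,\cdot)$ be absolutely continuous on $U$, with $S_d(K,U)>0$. If $h_K$ is of class $W^{2,1}$ near every simple direction in $U$, then $h_K$ is round on $U$.
\end{lemma}

\begin{proof}
Since $S_d(K,U)>0$, at some point of $U$ we have $\Hess h_K=\rho I$ with $\rho>0$. This point is simple, so Lemma \ref{cod} gives $h_K=\rho+\langle a,\cdot\rangle$ near it. Let $W$ be the interior of $\{u\in U:h_K(u)=\rho+\langle a,u\rangle\}$, and suppose $W\ne U$.

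No $u\in U\cap\bd W$ is simple. Otherwise Lemma \ref{cod} would give $h_K=c+\langle a',\cdot\rangle$ on a cap about $u$. This cap meets $W$, so $c=\rho$ and $a'=a$, and $u$ would belong to $W$.

Center the chart at a point of $U\cap\bd W$, and take an open ball $\Omega$ about $0$ with $\theta(\overline\Omega)\subset U$. Put $W'=\Omega\cap\theta^{-1}(W)$ and $\Gamma=\Omega\cap\bd W'$. On $W'$ we have $\phi=\gamma$, where $\gamma$ is $\rho\omega$ plus an affine function. The set $W'$ is not dense in $\Omega$, since $\theta(0)\notin W$. So there are two balls of equal radius, one in $W'$ and one in $\Omega\setminus\overline{W'}$. Every segment joining corresponding points of these balls meets $\Gamma$. Hence
\begin{equation}\label{pos}
\cH^{d-1}(\Gamma)>0.
\end{equation}
For $x\in\Gamma$ we have $\nabla\gamma(x)\in\partial\phi(x)$, because the graph of $\partial\phi$ is closed. As $\theta(x)$ is not simple, $\Gamma=\Gamma_1\cup\Gamma_2$, where
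$$\Gamma_1=\{x\in\Gamma:\partial\phi(x)\ne\{\nabla\gamma(x)\}\},\qquad\Gamma_2=\{x\in\Gamma:\partial\psi(\nabla\gamma(x))\ne\{x\}\}.$$
We show that both sets are $\cH^{d-1}$-null, contradicting \eqref{pos}. We use Eilenberg's inequality \cite[2.10.25]{Fe}: if $X\subseteq\R^d$ and $\pi:X\to\R^d$ is $L$-Lipschitz, then
\begin{equation}\label{eil}
\int^*\cH^1(\pi^{-1}(x))\,d\cH^{d-1}(x)\le C_dL^{d-1}\cH^d(X).
\end{equation}
Note also that $\nabla\gamma$ is Lipschitz and $\langle\nabla\gamma(x)-\nabla\gamma(x'),x-x'\rangle\ge2\kappa|x-x'|^2$ on $\Omega$, for some $\kappa>0$.

Let $Y$ be the set of points $v=\frac12(\nabla\gamma(x)+y)$ with $x\in\Gamma_1$ and $y\in\partial\phi(x)$. For two such points, monotonicity of $\partial\phi$ gives $\langle v-v',x-x'\rangle\ge\kappa|x-x'|^2$. So $v\mapsto x$ is a well-defined Lipschitz map of $Y$ onto $\Gamma_1$, and each fiber contains a non-degenerate segment. The function $\phi$ is not differentiable on $\Gamma_1$, so $|\Gamma_1|=0$. Since $Y\subseteq\partial\phi(\Gamma_1)$, \eqref{N} gives $|Y|=0$. By \eqref{eil}, $\cH^{d-1}(\Gamma_1)=0$.

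Next, let $X$ be the set of points $v=\frac12(x+z)$ that lie in $\Omega$, with $x\in\Gamma_2$ and $z\in\partial\psi(\nabla\gamma(x))$. Monotonicity of $\partial\psi$ gives
$$\langle v-v',\nabla\gamma(x)-\nabla\gamma(x')\rangle\ge\kappa|x-x'|^2.$$
So $\pi(v)=x$ is again a Lipschitz map, onto $\Gamma_2$, with a non-degenerate segment in each fiber. Each $v\in X$ lies in $\partial\psi(\nabla\gamma(\pi(v)))$, a convex set with more than one point on which $\phi$ is affine. Hence $D^2\phi(v)$ is singular wherever it exists. By umbilicity and \eqref{chart}, $X$ is contained, up to a null set, in $\Omega_0=\{v\in\Omega:D^2\phi(v)=0\}$.

At $v\in\Omega_0$ we have $|\nabla\phi(v')-\nabla\phi(v)|=o(|v'-v|)$ as $v'\to v$ in $\Omega_0$. Given $\delta>0$, we can therefore partition $\Omega_0$ into countably many Borel sets $\Omega_k$, $k\geq1$, on each of which $\nabla\phi$ is $\delta$-Lipschitz. On $X\cap\Omega_k$ we have $\nabla\gamma\circ\pi=\nabla\phi$, so $\pi$ is $\delta/(2\kappa)$-Lipschitz there. Apply \eqref{eil} to the sets $X\cap\Omega_k$ and to the null set $X\setminus\Omega_0$, and sum. The left side of \eqref{eil} for $\pi$ is then at most $C_d(\delta/2\kappa)^{d-1}|\Omega|$. Since $d\ge2$, letting $\delta\to0$ gives $\cH^{d-1}(\Gamma_2)=0$.
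\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If $1/r$ is locally bounded, Lemmas \ref{low} and \ref{cod} apply. In the remaining cases we verify the hypothesis of Lemma \ref{cont}.

Center the chart at a simple direction of $U$, put $y_0=\nabla\phi(0)$, and take an open ball $\Omega$ about $0$ with $\theta(\overline\Omega)\subset U$. Then $\partial\phi(\Omega)$ is a neighborhood of $y_0$, by upper semicontinuity of $\partial\psi$. By \eqref{chart}, all eigenvalues of $D^2\phi$ are comparable to $r\circ\theta$ almost everywhere in $\Omega$.

In case (i), $\lambda_\phi^{-p}$ is thus integrable on $\Omega$, and by \eqref{cov} $\lambda_\psi^{-q}$ is integrable near $y_0$. Proposition \ref{reg} gives $\phi\in W^{2,1}$ near $0$.

If $r$ is locally bounded, then $\lambda_\psi\ge c>0$ almost everywhere near $y_0$. So $\psi-c|\cdot|^2/2$ is convex near $y_0$, and consequently $\partial\phi$ is single-valued and Lipschitz near $0$.
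\end{proof}

\section{Counterexamples for the surface area measure}

Fix $p,q>0$ with $pq<d-1$. For $\lambda\in(0,\infty)^d$, put
$$\Phi_1(\lambda)=(\min_i\lambda_i)^{-p},\qquad\Phi_2(\lambda)=\lambda_1\cdots\lambda_d\,(\max_i\lambda_i)^q,\qquad\Phi=\Phi_1+\Phi_2.$$
We apply $\Phi$ to positive definite operators through their eigenvalues. Note that
\begin{equation}\label{Phi}
\Phi(A)\ge\max\{1,\det A\},\qquad\Phi(rI)=r^{-p}+r^{d+q}.
\end{equation}

\subsection{Laminates}

A \emph{splitting} replaces $\lambda$ by a random vector with mean $\lambda$ and two values in $(0,\infty)^d$ that differ in one coordinate only. A \emph{laminate} is a random vector obtained from $\lambda$ by finitely many splittings, each applied to one of the current values. A vector is \emph{scalar} if all its coordinates are equal. We write $\cE_*$ for the event that the final value is not scalar.

\begin{lemma}\label{lam}
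There is $C_1=C_1(d,p,q)$ such that every $\lambda$ is the mean of a laminate $\xi$ with
$$\E\,\Phi(\xi)\le C_1\Phi(\lambda),\qquad\E[\Phi(\xi);\cE_*]\le\tfrac18\Phi(\lambda).$$
\end{lemma}

\begin{proof}
Assume that $\lambda$ is not scalar, and let $a=\min\lambda_i$ and $b=\max\lambda_i$. For $M,L\ge1$, the \emph{$(M,L)$-move} splits the coordinates one after another. It produces a vector $\xi$ of mean $\lambda$ whose coordinates are independent and take the values $\alpha=a/M$ and $\beta=Lb$. Besides the underlying probability $\Pp$, consider
$$\Qq(\cE)=\frac{\E[\xi_1\cdots\xi_d;\cE]}{\lambda_1\cdots\lambda_d}.$$
This is a probability under which the coordinates are again independent. We have
$$\Pp(\xi_i=\beta)\le\lambda_i/\beta,\qquad\Qq(\xi_i=\alpha)\le\alpha/\lambda_i,$$
and, for every event $\cE$,
\begin{equation}\label{move}
\E[\Phi_1(\xi);\cE]\le M^p\,\Pp(\cE)\Phi_1(\lambda),\qquad\E[\Phi_2(\xi);\cE]\le L^q\,\Qq(\cE)\Phi_2(\lambda).
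\end{equation}
A non-scalar value contains both $\alpha$ and $\beta$, so $\Pp(\cE_*)\le d/L$ and $\Qq(\cE_*)\le d/M$. In particular,
\begin{equation}\label{two}
\E[\Phi(\xi);\cE_*]\le\begin{cases}N^p\Phi_1(\lambda)+\frac dN\Phi_2(\lambda)&\text{for the $(N,1)$-move},\\[2pt]\frac dN\Phi_1(\lambda)+N^q\Phi_2(\lambda)&\text{for the $(1,N)$-move}.\end{cases}
\end{equation}

For $1\le k\le d-1$ we have $pq<k(d-k)$. Pick $\nu$ with $p/k<\nu<(d-k)/q$. Taking $L_k=M_k^\nu$ with $M_k$ large, we arrange that
\begin{equation}\label{ML}
M_k^pL_k^{-k}\le\tfrac18,\qquad L_k^qM_k^{-(d-k)}\le\tfrac18.
\end{equation}
Let $C_0$ be the largest of the numbers $M_k^p$ and $L_k^q$. Choose $N\ge8dC_0$, and then $R\ge8dC_0N^{\max\{p,q\}}$. Let $\mathcal A$ be the set of vectors whose coordinates take exactly two values $a<b$, with $b\ge Ra$. Any move applied to an element of $\mathcal A$ has all its non-scalar values in $\mathcal A$.

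Let $\lambda\in\mathcal A$ have $k$ coordinates equal to $b$. Apply the $(M_k,L_k)$-move and distinguish three events.
\begin{itemize}
\item $\cE_0$: every $a$ becomes $\alpha$ and every $b$ becomes $\beta$. Here $\Pp(\cE_0)\le L_k^{-k}$ and $\Qq(\cE_0)\le M_k^{-(d-k)}$. We do nothing more.
\item $\cE_1$: some $a$ becomes $\beta$. Here $\Pp(\cE_1)\le da/\beta\le d/R$. We apply the $(N,1)$-move to the non-scalar values.
\item $\cE_2$: every $a$ becomes $\alpha$ and some $b$ becomes $\alpha$. Here $\Qq(\cE_2)\le d\alpha/b\le d/R$. We apply the $(1,N)$-move to the non-scalar values.
\end{itemize}
Call the result $\xi'$. By \eqref{move}, \eqref{two} and \eqref{ML}, the contributions of the three events to $\E[\Phi(\xi');\cE_*]$ are at most
$$\frac18\Phi(\lambda),\qquad\frac{dC_0N^p}R\Phi_1(\lambda)+\frac{dC_0}N\Phi_2(\lambda),\qquad\frac{dC_0}N\Phi_1(\lambda)+\frac{dC_0N^q}R\Phi_2(\lambda),$$
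respectively. Each is at most $\Phi(\lambda)/8$. Hence
$$\E[\Phi(\xi');\cE_*]\le\tfrac12\Phi(\lambda),\qquad\E\,\Phi(\xi')\le C_0N^{\max\{p,q\}}\Phi(\lambda),$$
and the non-scalar values of $\xi'$ lie in $\mathcal A$.

For a general non-scalar $\lambda$, begin with the $(1,R)$-move. It multiplies the expectation of $\Phi$ by at most $R^q$, and its non-scalar values lie in $\mathcal A$. Then apply the preceding procedure $m$ times to the non-scalar values, where $2^{-m}R^q\le1/8$.
\end{proof}

We recall the standard way of realizing a laminate by Hessians; compare \cite{MS}.

\begin{lemma}\label{real}
Let $\xi$ be a laminate with mean $\lambda$, taking the values $\lambda^{(i)}$ with probabilities $w_i>0$. There is a compact set $\mathcal M$ of positive definite matrices with the following property. For each $\delta\in(0,1)$ there are $\eta\in C_c^\infty(\inte B)$ and disjoint open sets $O_i\subseteq B$ such that
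$$\diag\lambda+D^2\eta\in\mathcal M\ \text{ on }B,\qquad\diag\lambda+D^2\eta=\diag\lambda^{(i)}\ \text{ on }O_i,\qquad|O_i|>(1-\delta)w_i|B|.$$
\end{lemma}

\begin{proof}
Let $\mathcal M$ contain in its interior $\diag\lambda$ and all segments of diagonal matrices along which splittings are made. Consider one splitting, which changes the $k$th coordinate by $-s_1<0$ or by $s_2>0$, and a bounded open set $O$ on which it is to be performed. Take a smooth periodic function $\zeta$ with $-s_1\le\zeta''\le s_2$, such that $\zeta''$ equals $-s_1$ and $s_2$ on intervals of nearly the prescribed proportions. Take $\chi\in C_c^\infty(O)$ with $0\le\chi\le1$, equal to $1$ on an open subset of nearly full measure. The Hessian of $m^{-2}\chi(x)\zeta(mx_k)$ is
$$\chi(x)\zeta''(mx_k)\,e_k\otimes e_k+O(1/m),$$
and the error term vanishes on that open subset. For large $m$, adding this function keeps the Hessian in $\mathcal M$ and realizes the two values on open sets of nearly the right measures. Repeat this inside those open sets for the subsequent splittings.
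\end{proof}

\subsection{Inserting spherical pieces}

Call $h\in C^\infty(\Sn)$ \emph{admissible} if $\Hess h$ is positive definite everywhere. It is then the support function of a strictly convex body with smooth boundary. Let $W(h)$ be the open set of points near which $h$ is round, and put
$$J(h,V)=\int_V\Phi(\Hess h)\,d\sigma.$$

\begin{lemma}\label{ins}
Let $h$ be admissible, $u_0\in\Sn$ and $\varepsilon>0$. For every sufficiently small open cap $V$ centered at $u_0$, there is an admissible $\tilde h$ such that $\tilde h-h$ has compact support in $V$, $\|\tilde h-h\|_\infty<\varepsilon$, and
$$J(\tilde h,V)\le(C_1+1)J(h,V),\qquad J(\tilde h,V\setminus W(\tilde h))\le\tfrac14J(h,V).$$
\end{lemma}

\begin{proof}
Center the chart at $u_0$, with $D^2\phi(0)=\Hess h(u_0)=A=\diag\lambda$. Apply Lemma \ref{lam}, and then Lemma \ref{real} with $\delta\max_{\mathcal M}\Phi\le\Phi(\lambda)/16$. Choose open sets $O_i'$, with closure in $O_i$, such that $|O_i'|=(1-\delta)w_i|B|$. Let $\mathcal I$ be the set of indices for which $\diag\lambda^{(i)}=\rho_iI$ is scalar, and put $O'=\bigcup_{i\in\mathcal I}O_i'$. Then
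\begin{equation}\label{flat}
\int_B\Phi(A+D^2\eta)\le\big(C_1+\tfrac1{16}\big)\Phi(A)|B|,\qquad\int_{B\setminus O'}\Phi(A+D^2\eta)\le\tfrac3{16}\Phi(A)|B|.
\end{equation}

Take $\chi_i\in C_c^\infty(O_i)$ equal to $1$ on $O_i'$. For a smooth function $f$, let $R_f$ be $f$ minus its second order Taylor polynomial at $0$. For small $s>0$, define
$$\phi_s(x)=\phi(x)+s^2\eta(x/s)+\sum_{i\in\mathcal I}\chi_i(x/s)\big(\rho_iR_\omega(x)-R_\phi(x)\big).$$
The difference $\phi_s-\phi$ has compact support in $\inte(sB)$ and is uniformly $O(s^2)$. Let $\tilde h$ correspond to $\phi_s$ on the cap $V=\theta(\inte(sB))$, and let it equal $h$ elsewhere. On $sO_i'$, $i\in\mathcal I$, we have
$$D^2\phi_s=D^2\phi+(\rho_iI-A)+\rho_i(D^2\omega-I)-(D^2\phi-A)=\rho_iD^2\omega.$$
Hence $\theta(sO')\subseteq W(\tilde h)$.

Since $D^kR_f=O(|x|^{3-k})$ for $k\le2$, we have $D^2\phi_s(sx)\to A+D^2\eta(x)$ uniformly on $B$ as $s\to0$. Also $D^2\omega(sx)\to I$, and the Jacobian of $\theta$ at $sx$ tends to $1$. By \eqref{chart}, $\tilde h$ is admissible for small $s$. Moreover $s^{-d}J(h,V)\to\Phi(A)|B|$, while $s^{-d}J(\tilde h,V)$ and $s^{-d}J(\tilde h,V\setminus\theta(sO'))$ converge to the two integrals in \eqref{flat}. The lemma follows.
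\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Bodies with admissible support function are dense, so it suffices to approximate one of them, say $K_0$. We construct admissible functions $h_k=h_{K_k}$ and compact sets $Z_k\subseteq W(h_k)$, starting with $Z_0=\emptyset$. Write $V_k=\Sn\setminus Z_k$ and $J_k=J(h_k,V_k)$. If some $V_k$ is empty, then $K_k$ is a ball, it has the required properties, and we stop.

Given $h_k$, Vitali's covering theorem provides finitely many disjoint caps in $V_k$ to which Lemma \ref{ins} applies, such that the uncovered part of $V_k$ contributes at most $J_k/8$ to $J_k$. Modifying $h_k$ in these caps gives an admissible $h_{k+1}$. It equals $h_k$ near $Z_k$, it is as close to $h_k$ in the uniform norm as we wish, and with $C_2=C_1+2$ it satisfies
$$J(h_{k+1},V_k)\le C_2J_k,\qquad J(h_{k+1},V_k\setminus W(h_{k+1}))\le\tfrac38J_k.$$
So we can choose a compact set $Z_{k+1}\subseteq W(h_{k+1})$ with $Z_k\subseteq\inte Z_{k+1}$ and $J_{k+1}\le J_k/2$. For $m\ge k$ it follows that
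\begin{equation}\label{tail}
J(h_m,V_k)\le\sum_{l=k}^{m-1}J(h_{l+1},V_l\setminus V_{l+1})+J_m\le(2C_2+1)2^{-k}J_0.
\end{equation}

The strictly convex bodies with $C^1$ boundary form a countable intersection $\bigcap_k\mathcal O_k$ of open sets in the space of convex bodies \cite[Section 2.7]{Sc}, and every $K_k$ is such a body. Since the steps can be made arbitrarily small, we can choose nested closed Hausdorff balls $\mathcal B_k\subseteq\mathcal O_k$ centered at $K_k$, with radii tending to $0$. The first ball may be as small as we like, and in particular may consist of sets with non-empty interior. Then $K_k$ converges to a convex body $K$ that is close to $K_0$ and satisfies (i).

We have $h_K=h_k$ on $Z_k$. So $h_K$ is round near each point of the open set $W=\bigcup_k\inte Z_k=\bigcup_kZ_k$. By \eqref{Phi}, $\sigma(V_k)\le J_k\to0$. Since $V_k$ is open, weak continuity of the surface area measure, \eqref{Phi} and \eqref{tail} give
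$$S_d(K,V_k)\le\liminf_{m\to\infty}\int_{V_k}\det\Hess h_m\,d\sigma\le(2C_2+1)2^{-k}J_0.$$
This proves (ii). Finally, by monotone convergence and \eqref{tail} with $k=0$,
$$\int_W(r^{-p}+r^{d+q})\,d\sigma=\lim_{m\to\infty}J(h_m,Z_m)\le(2C_2+1)J_0,$$
which is (iii).
\end{proof}

\section{Functions with isotropic sections}

The link between isotropic sections and umbilical points is due to \cite{PS}. We use it in its linear form, which needs neither positivity nor boundedness of $g$. Deriving stability from a divergence identity is a familiar device; see for instance \cite{DT}.

\begin{proof}[Proof of Theorem \ref{T4}]
By Fubini's theorem on the manifold of orthogonal pairs $(x,u)\in\Sn\times\Sn$, the function
$$M(u)=\int_{\Sn\cap u^\perp}x\otimes x\,g(x)\,d\cH^{n-2}(x)$$
is defined almost everywhere and is integrable. For $x\in\Sn$, the distributional Hessian of $z\mapsto|\langle x,z\rangle|$ is $2x\otimes x\,\cH^{n-1}|_{x^\perp}$. Hence, for $\zeta\in C_c^\infty(\R^n\setminus\{0\})$,
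\begin{align*}
\int\cC g\,D^2\zeta\,dz&=2\int_{\Sn}g(x)\,x\otimes x\int_{x^\perp}\zeta\,d\cH^{n-1}\,d\sigma(x)\\
&=2\int_0^\infty t^{n-2}\int_{\Sn}\zeta(tu)M(u)\,d\sigma(u)\,dt.
\end{align*}
Thus $\cC g\in W^{2,1}(\Sn)$, and almost everywhere
$$\Hess\cC g=2M=\frac{2\cR g}{n-1}I+2\Theta_g.$$
Both implications in (i), and the value of $\cR g$, follow from this formula and Lemma \ref{cod}.

For (ii), extend $\cR g$ and $\Theta_g$ $0$-homogeneously. Lemma \ref{cod} gives
$$(n-2)\nabla\cR g=(n-1)\dv\Theta_g$$
on the Lipschitz domain $D=\{tu:1<t<2,\ u\in U\}$. Let $s'=s/(s-1)$. By Bogovski\u\i's theorem \cite[Section III.3]{Ga}, every $\zeta\in C_c^\infty(D)$ of mean zero equals $\dv X$ for some $X\in C_c^\infty(D;\R^n)$ with $\|DX\|_{s'}\le C\|\zeta\|_{s'}$. Therefore
$$\Big|\int_D\cR g\,\zeta\Big|=\frac{n-1}{n-2}\Big|\int_D\langle\Theta_g,DX\rangle\Big|\le C\|\Theta_g\|_{L^s(U)}\|\zeta\|_{s'},$$
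and (ii) follows by duality.
\end{proof}

\end{document}
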